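# Drawing a planar graph and a bipartite planar graph on the same points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of drawing two $n$-vertex planar graphs on one set of $n$ points, so that each drawing is straight-line and crossing-free. In 2003 Brass et al. asked whether this is always possible, and showed that it is when one of the graphs is outerplanar. We prove that it is possible whenever one of the graphs is bipartite. For two arbitrary planar graphs the question remains open, but we show that they can be drawn on the same $n$ points with no bends in the first graph and at most $n-2$ bends in the second. Our method cuts the two graphs into pieces of matching sizes and moves one piece of each towards a corner of the outer triangle.

## 1 Introduction

Every planar graph has a crossing-free straight-line drawing, but not on every point set. Brass et al. [3] asked whether, for any two planar graphs with $n$ vertices each, there are $n$ points that carry such a drawing of both. The vertices may be assigned to the points in any way, and edges of one graph may cross edges of the other. This is called a *simultaneous geometric embedding without mapping*. Brass et al. gave a positive answer when one graph is outerplanar, using the theorem of Gritzmann et al. [11] that an outerplanar graph can be drawn on any point set of the right size in general position. To our knowledge, outerplanar graphs have remained the largest class known to be compatible with every planar graph.

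Later work has changed the question in various ways. Dujmović [6] showed that a planar graph with $\Omega(\sqrt n)$ vertices can be drawn on a subset of the vertices of a suitable drawing of any $n$-vertex planar graph. Felsner et al. [8] found $2n-2$ points that carry every $n$-vertex bipartite planar graph, and Gordon [10] found a set of almost linear size that carries every $n$-vertex planar graph. Kaufmann and Wiese [12] showed that any $n$ points suffice if each edge may bend twice. On the negative side, for $n\ge 15$ no $n$ points carry all $n$-vertex planar graphs [4], and Steiner [15] showed that already 30 planar graphs can fail to have a simultaneous embedding.

In this paper we answer the question of Brass et al. when one graph is bipartite and the other is arbitrary. Bipartite planar graphs, which include all grids, cannot be drawn on arbitrary point sets, so the point set must depend on both graphs.

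We build it recursively inside a triangle. We cut each graph into two pieces of matching sizes, draw corresponding pieces on common points, and push one pair of pieces towards a corner. The direction from which these pieces approach the corner is a single parameter, and only one of the graphs can be allowed to constrain it. We show that a triangulation always has cuts that work for every value of this parameter, although we cannot choose their sizes. A bipartite graph has cuts of the required sizes, although these do constrain the parameter.

The use of barycentric coordinates goes back to Schnyder [14]. We make them exponentially large, as Bannister et al. [2] do for one coordinate, so that orientations are decided by tropical determinants [5]. Lemma 6 is the basic step of the canonical ordering of de Fraysseix, Pach and Pollack [9]. The sweep in Lemma 8 is a version of the face contractions and the equatorial line of a quadrangulation [7], which also underlie [8].

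Section 2 introduces the pieces and their cuts. In Section 3 we state our results and reduce them to a theorem about pieces. Section 4 shows how to glue drawings. Sections 5 and 6 construct the cuts for triangulations and for bipartite graphs, and Section 7 combines them.

### 1.1 Definitions and notation

All graphs are finite and simple. A *drawing* is crossing-free and, unless bends are mentioned, straight-line. We fix a triangle with corners $a_1,a_2,a_3$ in counterclockwise order, and read indices modulo 3. The *orientation* of an ordered triple of non-collinear points is $+$ if it is counterclockwise and $-$ otherwise. For points in general position, two segments cross exactly when they have four distinct ends and the line through each separates the ends of the other. Hence crossings are determined by orientations.

## 2 Patches and their layouts

A *patch* $P$ is a graph embedded in the interior of a closed disc, together with some *legs*. A leg is a simple curve from a vertex, its *owner*, to a point of the boundary circle, its *foot*. Except at its owner, it is disjoint from the graph and from the other legs. A vertex may own several legs. We write $|P|$ for the number of vertices, which may be zero. An arc of the circle is *clean* if, among the feet on that arc, those of each vertex are consecutive.

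A patch is *framed* if its circle is divided, at points that are not feet, into three clean closed arcs $A_1,A_2,A_3$ in counterclockwise order. We call these arcs *walls*, and picture $A_1$ at the top, $A_2$ at the lower left and $A_3$ at the lower right. A leg with its foot on $A_i$ stands for an edge to $a_i$. Accordingly, the *segments* of a framed patch are the pairs $uv$ for its edges and the pairs $va_i$ for which $v$ has a foot on $A_i$.

A *layout* assigns a vector $\alpha(v)\in\mathbb R^3$ to each vertex. For $t>1$, place $v$ at the point whose barycentric coordinates are proportional to
$$\big(t^{\alpha_1(v)},\,t^{\alpha_2(v)},\,t^{\alpha_3(v)}\big),$$
and represent $a_i$ by the $i$-th unit vector. The orientation of three distinct vertices or corners $u,v,w$ is the sign of the determinant $\det(u,v,w)$ of their vectors. Its expansion has at least one nonzero term, and each nonzero term has the form $\pm t^e$.

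The layout is *generic* if, for every triple, the largest exponent occurs in exactly one term. We denote the sign of this term by $\chi(u,v,w)$. For all large $t$ the points are then in general position and have orientations $\chi$. Writing $\xi(v)=\alpha_3(v)-\alpha_2(v)$, we have
$$\chi(a_1,u,v)=+\quad\Longleftrightarrow\quad \xi(u)<\xi(v).$$

A generic layout of a framed patch is *good* if the following hold.

**(L1)** For large $t$, no two segments cross.

**(L2)** If $u\ne v$ have feet on $A_i$, and those of $u$ come first in counterclockwise order, then $\chi(a_i,u,v)=-$.

For $i=1$, condition (L2) says that the owners on $A_1$ appear from left to right in order of increasing $\xi$. Every layout of a patch with at most one vertex is good.

Goodness depends only on the graph and on the sequence of owners along each wall, so we may re-embed a patch as long as these data are kept. The definitions are invariant under a cyclic shift of the indices, and under reflecting the disc while exchanging the indices 2 and 3.

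A plane triangulation with outer face $a_1a_2a_3$ gives a framed patch, by taking a circle that runs just inside the outer face. We call such a patch *triangulated*. Every framed patch has a triangulated *completion* on the same vertices: add the triangle $a_1a_2a_3$ outside the disc, extend one leg of each owner on $A_i$ to $a_i$, delete the other legs, and triangulate. Since the walls are clean, a good layout of the completion is also good for the original patch.

### 2.1 Cuts

A *chord* of a patch is a simple curve through the disc that joins two points of the circle, avoids all vertices and legs, and crosses each edge at most once. It splits the patch into two patches. Each crossed edge becomes a leg in both.

Let a chord $\gamma$ split a framed patch into $K$ and $R$. For an arc $A$ of the original circle, write $A\cap K$ and $A\cap R$ for the portions that bound the two parts. We call $\gamma$ a *1-chord* if $A_1\cap K$ has positive length and the common end of $A_2$ and $A_3$ is interior to the portion of the circle that bounds $R$. Thus $K$ lies above $R$, the left end of $\gamma$ is on $A_1\cup A_2$, and its right end is on $A_1\cup A_3$.

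A *1-cut* is a 1-chord together with an interior point of it, the *gap*, that lies on no edge. The gap divides $\gamma$ into a left half $\gamma_2$ and a right half $\gamma_3$. We give the two parts the following walls.

| | first wall | second wall | third wall |
|---|---|---|---|
| $R$ | $(A_1\cap R)\cup\gamma$ | $A_2\cap R$ | $A_3\cap R$ |
| $K$ | $A_1\cap K$ | $(A_2\cap K)\cup\gamma_2$ | $(A_3\cap K)\cup\gamma_3$ |

- A 1-cut is *proper* if these six walls are clean and no vertex has feet on both sides of the gap on the first wall of $R$.
- A 1-chord is *free* if $A_1\cap R$ contains no foot and the six walls are clean for every choice of the gap.

We define $i$-chords and $i$-cuts for $i=2,3$ by shifting the indices cyclically. In each case $K$ is the part that will be moved towards $a_i$.

### 2.2 Bipartite patches

A patch is *four-sided* if its graph is properly coloured black and white and its circle is divided into four clean closed arcs $N,W,S,E$, in counterclockwise order, such that all owners on $N\cup S$ are white and all owners on $W\cup E$ are black. We call these arcs *sides*. Their common ends are the *corners* NW, SW, SE and NE, and these are not feet.

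A *bipartite patch* is a four-sided patch with walls $A_1,A_2,A_3$ that satisfy

**(B)** $\quad W\subseteq A_2,\qquad S\subseteq A_3,\qquad \mathrm{NE}\in A_1.$

Condition (B) implies that $A_1\subseteq E\cup N$, $A_2\subseteq N\cup W$ and $A_3\subseteq S\cup E$. Owners on adjacent sides have different colours, so the walls are automatically clean. The definition is invariant under the reflection that exchanges $A_2$ with $A_3$, $W$ with $S$, $N$ with $E$, and the two colours.

## 3 Main result

**Theorem 1.** *Let $G$ be a planar graph and let $H$ be a bipartite planar graph, each with $n$ vertices. There is a set of $n$ points in general position on which both $G$ and $H$ have straight-line drawings.*

By [11] the same points also carry every $n$-vertex outerplanar graph. Our proof gives the following for arbitrary pairs.

**Theorem 2.** *Let $G$ and $H$ be planar graphs with $n\ge3$ vertices each. There is a set of $n$ points on which $G$ has a straight-line drawing and $H$ has a drawing in which at most $n-2$ edges bend, once each.*

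A *pair* $(T,Q)$ consists of two framed patches, where exactly $|T|$ vertices of $Q$ are *marked*. A *solution* of the pair consists of good layouts of $T$ and $Q$, and a bijection from the vertices of $T$ to the marked vertices of $Q$, such that corresponding vertices receive the same vector.

**Theorem 3.** *Every pair $(T,Q)$ in which $Q$ is a bipartite patch has a solution.*

*Proof of Theorems 1 and 2 from Theorem 3.* We may assume $n\ge 3$. In both cases we first find a plane bipartite graph $B$ with $n$ marked vertices, three of which form a path $xyz$ whose edges are consecutive around $y$.

For Theorem 1, join the components of $H$ by bridges to obtain a connected plane bipartite graph $B$, and mark all vertices. Any vertex of degree at least 2 can serve as $y$.

For Theorem 2 we subdivide edges as in [8]. Extend $H$ to a triangulation. Its dual is cubic and bridgeless, so it has a perfect matching by Petersen's theorem [13]. Subdivide the corresponding $n-2$ edges to obtain $B$, and mark the original vertices. Every face of $B$ is a 4-cycle with three marked vertices, so $B$ is bipartite and has the required path.

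Add a vertex $x'$ adjacent to $x$ and $z$ so that $xyzx'$ bounds a face, and make this the outer face, in counterclockwise order. A circle just inside it defines a four-sided patch $Q$ whose sides $N,W,S,E$ belong to $x,y,z,x'$. There are no feet on $E$. With $A_1=E\cup N$, $A_2=W$ and $A_3=S$, this is a bipartite patch with $n-3$ marked vertices.

Extend $G$ to a plane triangulation and let $T$ be its patch. Take a solution of $(T,Q)$ and a large $t$. Place the outer vertices of the triangulation at $a_1,a_2,a_3$, and place $x,y,z$ at the same points. By (L1) we obtain drawings of $G$ and $B$ in which the vertices of $G$ occupy the same points as the marked vertices of $B$. In Theorem 2 the unmarked vertices are the bends. ∎

The remaining sections prove Theorem 3 by induction on $|Q|$. Lemma 5 (Section 4) splits a pair into two smaller pairs whenever one patch has a proper cut and the other has a free chord of matching size. Lemma 7 (Section 5) shows that a triangulated patch has either a free 1-chord, or both a free 2-chord and a free 3-chord with related sizes. Lemmas 9 and 10 (Section 6) show that a bipartite patch can match the 1-chord, or at least one of the other two, and that its parts are again bipartite patches. If the matching cut has an empty part, the two patches exchange roles for one step. Section 7 carries out the induction.

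## 4 Gluing layouts along a cut

Consider a 1-cut with clean walls and a good layout of its part $R$. A real number $c$ is a *threshold* if it differs from $\xi(r)$ for every vertex $r$ of $R$, and the owners on the first wall of $R$ satisfy $\xi<c$ to the left of the gap and $\xi>c$ to the right of it.

**Lemma 4.** *Let a 1-cut with clean walls split a framed patch $P$ into $K$ and $R$. Let $\kappa$ and $\rho$ be good layouts of $K$ and $R$, and let $c$ be a threshold. For all sufficiently small $\varepsilon>0$ and all sufficiently large $M$, the layout*
$$\alpha(k)=\varepsilon\kappa(k)+(M,0,c)\quad(k\in K),\qquad \alpha(r)=\rho(r)\quad(r\in R)$$
*is good for $P$.*

*Proof.* Let $K^+$ consist of the vertices of $K$ and $a_1$. Let $R^+$ consist of the vertices of $R$ and $a_2,a_3$. For a vertex $r$ of $R$, put $\hat r=a_2$ if $\xi(r)<c$ and $\hat r=a_3$ otherwise. Put $\hat a_2=a_2$ and $\hat a_3=a_3$.

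*Orientations.* Triples inside $R^+$ are unchanged. For a triple inside $K^+$, all exponents are multiplied by $\varepsilon$ and shifted by a common constant, so the leading term stays the same. For distinct $k,k'\in K^+$ and distinct $r,r'\in R^+$ we claim that
$$\chi(k,r,r')=\chi_\rho(a_1,r,r'),\qquad \chi(k,k',r)=\chi_\kappa(k,k',\hat r). \tag{1}$$

The first equation is trivial if $k=a_1$. Otherwise, the terms whose exponents contain $M$ are exactly those of $t^{\alpha_1(k)}\det(a_1,r,r')$, and they dominate.

The second equation follows from the same scaling argument if $r$ is $a_2$ or $a_3$. Otherwise write
$$\det(k,k',r)=\sum_{i=1}^3 t^{\rho_i(r)}\det(k,k',a_i).$$
If $k,k'\ne a_1$, the exponents in the three summands are, up to $O(\varepsilon)$,
$$\rho_1(r)+c,\qquad \rho_2(r)+M+c,\qquad \rho_3(r)+M.$$
If one of $k,k'$ is $a_1$, the first summand vanishes and $M$ is absent from the other two. In both cases the second summand dominates when $\xi(r)<c$, and the third dominates when $\xi(r)>c$. This proves (1) and shows that $\alpha$ is generic.

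*Condition (L1).* Call a segment *mixed* if it joins $K^+$ to $R^+$. List the mixed segments from left to right: first the legs with feet between the common end of $A_1,A_2$ and the left end of $\gamma$, then the edges crossed by $\gamma$, and then the legs with feet between the right end of $\gamma$ and the common end of $A_3,A_1$. This list has three properties.

- Its ends in $R^+$ are the owners on the first wall of $R$ from left to right, possibly preceded by copies of $a_2$ and followed by copies of $a_3$.
- Its ends in $K^+$ are the owners on the second and third walls of $K$ in counterclockwise order, possibly preceded and followed by copies of $a_1$.
- A mixed segment $kr$ comes before the gap exactly when $\hat r=a_2$.

In particular, if $kr$ is mixed, then $a_1r$ is a segment of $R$ or a side of the triangle, and $k\hat r$ is a segment of $K$ or a side of the triangle. By (1), a mixed segment therefore crosses no segment inside $R^+$ or inside $K^+$. Also by (1), all of $K^+$ lies on one side of any line through two points of $R^+$. So a segment inside $K^+$ does not cross one inside $R^+$.

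It remains to consider mixed segments $kr$ and $k'r'$ with four distinct ends, where $kr$ comes first. By (L2) for $R$ and by (1), we have $\chi(k,r,r')=\chi(k',r,r')=+$. Given these orientations, the segments cross exactly when
$$\chi(k,k',r)=\chi(k,k',r')=+. \tag{2}$$
There are three cases.

- If $\hat r=\hat r'=a_2$, then $\chi_\kappa(k,k',a_2)=-$, either by (L2) for $K$ or because $k=a_1$. So (2) fails.
- If $\hat r=\hat r'=a_3$, then $\chi_\kappa(k,k',a_3)=-$, either by (L2) for $K$ or because $k'=a_1$. So (2) fails.
- If $\hat r=a_2$ and $\hat r'=a_3$, then by (1) and the same criterion, (2) says that $ka_2$ crosses $k'a_3$ in the layout $\kappa$. This contradicts (L1) for $K$.

*Condition (L2).* For two owners in the same part the condition is inherited. Let $k\in K$ and $r\in R$ have feet on the same wall. On $A_1$ we have $\xi(k)=c+O(\varepsilon)$, while $\xi(r)<c$ or $\xi(r)>c$ according as the foot of $r$ is to the left or right of $A_1\cap K$. On $A_2$ the feet of $k$ come first, and $\chi(a_2,k,r)=\chi_\rho(a_2,a_1,r)=-$. On $A_3$ the feet of $r$ come first, and $\chi(a_3,r,k)=\chi_\rho(a_3,r,a_1)=-$. ∎

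By (L2), the value of $\xi$ is nondecreasing along the first wall of $R$ from left to right, and it increases strictly whenever the owner changes. This has two consequences for any good layout of $R$.

**(T1)** For a proper 1-cut, all but finitely many numbers in some open interval are thresholds.

**(T2)** For a free 1-chord, every number not of the form $\xi(r)$ is a threshold for some choice of the gap. Indeed, all feet on the first wall of $R$ lie on the chord.

**Lemma 5.** *Let $(T,Q)$ be a pair. Suppose that one of its patches has a proper $i$-cut and the other has a free $i$-chord, with parts $K_T,R_T$ and $K_Q,R_Q$, and that $K_Q$ has exactly $|K_T|$ marked vertices. If $(R_T,R_Q)$ has a solution, and $(K_T,K_Q)$ has a solution for every choice of the gap on the free chord, then $(T,Q)$ has a solution.*

*Proof.* We may assume $i=1$. Take a solution of $(R_T,R_Q)$. By (T1) and (T2), we can choose a number $c$ and a gap on the free chord so that $c$ is a threshold in both patches. Take a solution of $(K_T,K_Q)$ for this gap. Apply Lemma 4 to $T$ and to $Q$ with the same $c$, $\varepsilon$ and $M$. Corresponding vertices still receive equal vectors. ∎

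## 5 Cutting a triangulation

In this section we describe a triangulated patch by its triangulation, so a leg is an edge to some $a_i$. We first show how to cut off one vertex.

**Lemma 6.** *Every nonempty triangulated patch has a proper 1-cut with $|K|=1$. Consequently, every framed patch has a good layout.*

*Proof.* Let $a_2=w_0,w_1,\dots,w_{d+1}=a_3$ be the neighbours of $a_1$ in order, where $d\ge1$. Among the edges $w_jw_l$ with $l-j\ge2$, which include $a_2a_3$, choose one with $l-j$ smallest. By planarity and minimality, $v=w_{j+1}$ is adjacent to no $w_h$ other than $w_j$ and $w_{j+2}$.

Take a chord that runs closely around $v$ and its legs. Put the gap just after the edge $vw_j$, or before all crossed edges if $j=0$. On the first wall of $R$, the owners to the left of the gap are $w_1,\dots,w_j$. Those to the right are the neighbours of $v$ strictly between $w_j$ and $w_{j+2}$ on the side away from $a_1$, followed by $w_{j+2},\dots,w_d$. Only $w_j$ and $w_{j+2}$ can own two feet, and such feet are consecutive. Hence the cut is proper.

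The second statement follows by induction on the number of vertices: complete the patch, take this cut, and apply (T1) and Lemma 4. ∎

**Lemma 7.** *A triangulated patch with $m\ge2$ vertices has at least one of the following:*

*(a) a free 1-chord with $1\le|K|\le m-1$;*

*(b) for some $\ell\in\{0,\dots,m-1\}$, both a free 3-chord with $|R|=\ell$ and a free 2-chord with $|K|=\ell+1$.*

*Proof.* Let $a_2a_3u$ be the inner face at the edge $a_2a_3$.

**Case 1: $u$ is not adjacent to $a_1$.** For $i=2,3$, consider the triangles $a_iuw$ other than $a_2a_3u$. There is at least one, namely the second face at $a_iu$, and each such $w$ is an inner vertex. None of these triangles encloses the face $a_2a_3u$, so they lie on the same side of $a_iu$ and are nested. Let $\Delta_i=a_iuw_i$ be the largest. The triangles $\Delta_2$ and $\Delta_3$ have disjoint interiors, although $w_2=w_3$ is possible.

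Let $R$ consist of $u$ and the vertices inside $\Delta_2$ and $\Delta_3$, and let $K$ consist of the other inner vertices. Then $u\in R$ and $w_2\in K$, so both are nonempty. They are separated by a 1-chord $\gamma$ that starts on $A_2$ beside the foot of $w_2$ and crosses, in order:

1. the edges from $w_2$ into $\Delta_2$;
2. the edges from $u$ to $K$, beginning with $uw_2$ and ending with $uw_3$;
3. the edges from $w_3$ into $\Delta_3$.

It ends on $A_3$ beside the foot of $w_3$.

No vertex of $R$ is adjacent to $a_1$. The only vertex of $R$ that can have several feet on $\gamma$ is $u$, and these are consecutive. Thus the walls of $R$ are clean.

In $K$, the owners along $\gamma$ are the neighbours of $u$ from $w_2$ to $w_3$, each with consecutive feet. By the maximality of $\Delta_2$, the only one of them adjacent to $a_2$ is $w_2$, whose foot on $A_2$ is next to $\gamma$. So $(A_2\cap K)\cup\gamma$ is clean, and by symmetry so is $\gamma\cup(A_3\cap K)$. The walls of $K$ are therefore clean for every gap, and (a) holds.

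**Case 2: $u$ is adjacent to $a_1$.** Let $\ell$ be the number of vertices inside the triangle $a_1a_2u$. Take a chord that runs inside this triangle, closely along the path $a_1ua_2$. It is a 3-chord whose part $R$ consists of these $\ell$ vertices. They have no feet on $A_3$, and each has at most one foot on the chord. In $K$, all feet on the chord belong to $u$, and so do the feet next to its two ends. Hence the chord is free.

In the same way, a chord inside the triangle $a_1ua_3$ is a free 2-chord. Since $a_2a_3u$ is a face, its part $K$ consists of $u$ and the $\ell$ vertices inside $a_1a_2u$. So (b) holds. ∎

## 6 Cutting a bipartite patch

We begin by showing that a four-sided patch can be swept from one corner to the opposite corner, one vertex at a time, so that both parts remain four-sided. We then turn the chords of the sweep into cuts.

Fix two opposite corners, the *start* and the *finish*. The circle contains two paths from the start to the finish. One consists of a side $X$ followed by a side $Y$, and the other of $X'$ followed by $Y'$.

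**Lemma 8.** *A four-sided patch with $n$ vertices can be re-embedded, keeping the sequence of owners on each side, so that the following holds for some ordering $v_1,\dots,v_n$ of its vertices. For each $j\in\{0,\dots,n\}$ there is a chord $\gamma^j$, divided by a gap into two halves $\eta$ and $\eta'$, such that:*

1. *The half $\eta$ ends on $X\cup Y$, and $\eta'$ ends on $X'\cup Y'$.*
2. *One part, the* head*, contains $v_1,\dots,v_j$ and a neighbourhood of the start. The other part, the* tail*, contains the remaining vertices and a neighbourhood of the finish.*
3. *Both parts are four-sided with the inherited colours. Their sides are the inherited portions of the four sides, except that $\eta,\eta'$ are added to $Y,Y'$ in the head and to $X,X'$ in the tail.*

*Proof.* Add vertices $x,y,x',y'$ outside the disc, one for each side, and join them in the cycle $xyy'x'$. For each owner on each side, extend one of its legs to the vertex of that side and delete its other legs on that side. The result is a plane bipartite graph. By symmetry we may assume that $x,y'$ are black and $x',y$ are white.

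Add edges between vertices of different colours inside the outer cycle for as long as the graph stays plane and simple. Call the result $B$. Every inner face of $B$ is bounded by a 4-cycle. To see this, note that its boundary contains a cycle, and hence at least two vertices of each colour. By maximality, any two boundary vertices of different colours are adjacent. If there were three boundary vertices of one colour, then joining them to a new vertex in the face would give a plane $K_{3,3}$.

*The sweep.* Put $V_j=\{x,x',v_1,\dots,v_j\}$. We construct the ordering together with, for each $j$, a simple curve $\delta$ inside the outer cycle that runs from the edge $xy$ to the edge $x'y'$. It separates $V_j$ from the other vertices and meets each edge at most once. Let the edges it meets be
$$e_1=xy,\ e_2,\ \dots,\ e_s=x'y',$$
and write $e_i=h_ir_i$ with $h_i\in V_j$. We maintain two properties.

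**(S1)** For some $b$ with $1\le b<s$, the vertices $h_1,\dots,h_b$ are black and $h_{b+1},\dots,h_s$ are white.

**(S2)** In each of the sequences $h_1,\dots,h_s$ and $r_1,\dots,r_s$, equal terms are consecutive.

For $j=0$, let $\delta$ run closely around the edge $xx'$. Now let $j<n$. Since faces are 4-cycles, if $e_i$ and $e_{i+1}$ share an end, then they are consecutive around it and the region they bound with $\delta$ contains no vertex. Put $q=r_b$ and $p=r_{b+1}$. By (S1), the face between $e_b$ and $e_{b+1}$ is $h_b\,q\,p\,h_{b+1}$, with $q$ white and $p$ black.

We cannot have both $q=y$ and $p=y'$. In that case every $r_i$ would be $y$ or $y'$ by (S2). The far side of $\delta$ would then consist of empty regions and part of this face, contradicting $j<n$.

Call $p$ *blocked* if it has a neighbour other than $q$ among $r_1,\dots,r_b$. Call $q$ *blocked* if it has a neighbour other than $p$ among $r_{b+1},\dots,r_s$. If both were blocked, there would be disjoint edges $pr_i$ and $qr_l$ with $i<b<b+1<l$. Extend the first along $e_i$ and $e_{b+1}$, and the second along $e_b$ and $e_l$, until they reach $\delta$. This gives two disjoint curves on the same side of $\delta$ whose ends alternate along $\delta$, which is impossible.

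By symmetry, suppose that $p$ is not blocked. Then $p\ne y'$, since otherwise $y=r_1\ne q$ would block it. So $p$ is an inner vertex, and we set $v_{j+1}=p$. By (S2), the edges from $p$ to $V_j$ form a block of the list beginning at $e_{b+1}$, and they are consecutive around $p$. Move $\delta$ across $p$. This replaces the block by the other edges at $p$, beginning with $pq$. Their end in $V_{j+1}$ is the black vertex $p$. Their other ends are $q$ and distinct white vertices that did not occur among the $r_i$. Thus (S1) and (S2) are preserved.

*The chords.* Recover a patch from $B$ by taking a circle just inside the outer cycle. By (S1) and (S2), the edges of the list that are incident with $x$ or $y$ form an initial block $e_1,\dots,e_a$ with $a\le b$. Either all of them are incident with $x$, or all are incident with $y$. Discard the beginning of $\delta$, and start instead on the circle, just after $e_a$ and next to this common vertex. Do the same at the other end. The resulting curve $\gamma^j$ crosses no legs and satisfies statements 1 and 2. Put its gap in the face between $e_b$ and $e_{b+1}$.

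The owners along side $X$ of the tail are $r_1,\dots,r_b$ with $y$ omitted. The owners along side $Y$ of the head are $h_1,\dots,h_b$ with $x$ omitted. By (S1) and (S2), these sides are clean and have owners of the correct colours. The same holds for $X'$ in the tail and $Y'$ in the head. The remaining sides are portions of the original sides. This proves statement 3.

Finally, remove the added edges and legs, and restore each deleted leg as a close parallel copy of the leg that was kept. The sides of both parts remain clean. Since the original sides were clean, we recover the original sequences of owners. ∎

Observe that the gap is a corner of both parts. It takes the place of the finish in the head and of the start in the tail. We may also slide an end of $\gamma^j$ along its path from the start to the finish, provided that it passes no foot. This changes no sequence of owners on a side of either part.

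**Lemma 9.** *Sweep a bipartite patch from NE to SW. Each $\gamma^j$, with its gap, is a proper 1-cut with $K=\{v_1,\dots,v_j\}$, and both parts are bipartite patches.*

*Proof.* The head contains a neighbourhood of $\mathrm{NE}\in A_1$. The tail contains a neighbourhood of SW, which is the common end of $A_2$ and $A_3$. So we have a 1-cut with head $K$ and tail $R$.

In $K$, the left half of the chord is added to both $W$ and $A_2$, and the right half is added to both $S$ and $A_3$. The corner NE is unchanged. In $R$, the sides $W$ and $S$ are portions of the original ones, and the new corner NE is the gap, which lies on the first wall. Hence both parts satisfy (B), and their walls are clean.

On the first wall of $R$, the owners on the two sides of the gap have different colours. So the cut is proper. ∎

The sweep along the other diagonal supplies the 2-cuts and 3-cuts.

**Lemma 10.** *Sweep a bipartite patch with $n$ vertices from NW to SE. For $1\le j\le n$, consider the conditions*

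*$(\mathrm C_j)$ none of $v_1,\dots,v_j$ has a foot on $E\cap A_3$;*

*$(\mathrm D_j)$ none of $v_j,\dots,v_n$ has a foot on $N\cap A_2$.*

*Then the following hold.*

1. *For each $j$, at least one of $(\mathrm C_j)$ and $(\mathrm D_j)$ is true.*
2. *If $(\mathrm C_j)$ is true, there is a proper 2-cut with $K=\{v_1,\dots,v_j\}$. If $(\mathrm D_j)$ is true, there is a proper 3-cut with $K=\{v_j,\dots,v_n\}$. In both cases the two parts are bipartite patches.*
3. *If $(\mathrm C_1)$ or $(\mathrm D_n)$ is false, there is a free 1-chord with $|K|=1$ whose part $R$ is a bipartite patch.*

*Proof.* Call the half of a chord that ends on $N\cup E$ its *upper* half, and the other its *lower* half.

1. Suppose that $v_h$ has a foot on $E$ and $v_l$ has a foot on $N$, where $h\le j\le l$. These vertices have different colours, so $h<l$. The head of $\gamma^h$ contains NW and a foot on $E$, and hence all of $N$. But $v_l$ lies in the tail, a contradiction.

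2. Suppose that $(\mathrm C_j)$ is true. If the upper end of $\gamma^j$ lies on $A_3$, then no foot lies between it and $A_1$ along $E$, and we slide it into the interior of $A_1$. The common end of $A_3$ and $A_1$ is now interior to the portion of the circle that bounds the tail. The head contains part of $W\subseteq A_2$. So we have a 2-cut with head $K$ and tail $R$.

   In $K$, the lower half is added to both $S$ and $A_3$, and the upper half is added to both $E$ and $A_1$. The side $W$ is a portion of the original one. The corner NE of $K$ is either the original corner or the upper end of the chord, so it lies on the first wall. Thus $K$ satisfies (B).

   In $R$, the lower half is added to $W$ and the whole chord is added to $A_2$. The side $S$ is a portion of the original one. The corner NE of $R$ is the original corner if the upper end is on $N$. Otherwise it is the upper end, which then lies on $E\cap A_1$. Thus $R$ satisfies (B).

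   The gap is the corner NW of $R$, so on the second wall of $R$ the owners on its two sides have different colours. Hence the cut is proper. The statement for $(\mathrm D_j)$ follows by applying the reflection of Section 2.2 and reversing the sweep. It uses the chord $\gamma^{j-1}$.

3. By the same symmetry we may assume that $v_1$ has a foot on $E\cap A_3$. Then the head of $\gamma^1$ contains all of $A_1$. Since $v_1$ is black, it has no foot on $S$, and no edge crosses the lower half of $\gamma^1$. Slide the lower end into the interior of $W$ if it is not already there. Now $\gamma^1$ is a 1-chord with $K=\{v_1\}$, and the first wall of $R$ is $\gamma^1$ itself.

   As the lower half carries no feet, we may move the corner NW of $R$ to the lower end of the chord. The side $N$ of $R$ is then the whole chord, and $R$ satisfies (B). Its walls are therefore clean. Since $K$ has only one vertex, its walls are clean for every gap. So the chord is free. ∎

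## 7 Matching the cuts

*Proof of Theorem 3.* Let $m=|T|$ and $n=|Q|$. We use induction on $n$. If $m\le1$, take a good layout of $Q$ from Lemma 6. If $T$ has a vertex, give it the vector of the marked vertex of $Q$. This is a solution.

Suppose that $m\ge2$, so that also $n\ge 2$. Replace $T$ by a completion and apply Lemma 7.

**Case (a): $T$ has a free 1-chord with $1\le|K_T|\le m-1$.** Sweep $Q$ from NE to SW, and choose $j$ so that exactly $|K_T|$ of $v_1,\dots,v_j$ are marked. Lemma 9 gives a proper 1-cut of $Q$ into two bipartite patches. Both contain marked vertices, so both are smaller than $Q$. Induction and Lemma 5 give a solution.

**Case (b): $T$ has a free 3-chord with $|R_T|=\ell$ and a free 2-chord with $|K_T|=\ell+1$.** Sweep $Q$ from NW to SE, and let $v_j$ be the $(\ell+1)$-st marked vertex.

If $j<n$ and $(\mathrm C_j)$ is true, Lemma 10 gives a proper 2-cut whose part $K_Q$ has $\ell+1$ marked vertices. If $j>1$ and $(\mathrm D_j)$ is true, it gives a proper 3-cut whose part $R_Q$ has $\ell$ marked vertices. In either case the cut matches one of the free chords of $T$, and its parts are bipartite patches smaller than $Q$. Induction and Lemma 5 again give a solution.

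Otherwise, by statement 1 of Lemma 10, either $j=1$ and $(\mathrm C_1)$ is false, or $j=n$ and $(\mathrm D_n)$ is false. By statement 3, the patch $Q$ has a free 1-chord that cuts off one vertex $v$ and leaves a bipartite patch $R_Q$. We choose a matching proper 1-cut of $T$.

- If $v$ is marked, take the cut of Lemma 6.
- If $v$ is unmarked, take a short chord that cuts off an empty part along $A_1$. This cut is proper because each vertex of $T$ has at most one foot on $A_1$.

The pair $(R_T,R_Q)$ has a solution by induction. The pair $(K_T,K_Q)$ has one for every gap, since each of its patches has at most one vertex. Lemma 5 completes the proof. ∎

## 8 Conclusions and open problems

We have shown that a counterexample to the question of Brass et al. cannot contain a bipartite graph. The question for two arbitrary planar graphs remains open.

The results of Sections 4 and 5 apply to all planar graphs. Bipartiteness is needed only in Section 6, to obtain cuts of prescribed sizes whose parts can be cut again in the same way. It would be interesting to find a similar structure for triangle-free planar graphs or for 4-connected triangulations. One could also try to reduce the number of bends in Theorem 2 to $o(n)$.

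Our coordinates are very large, since every gluing step separates scales in the exponents. We do not know whether the points in Theorem 1 can be chosen on a grid of polynomial size, as they can when the second graph is outerplanar [3].
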